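\documentclass[11pt]{article}

\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\allsectionsfont{\sffamily}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Bdd}{\mathcal{B}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\ptp}{\mathbin{\widehat{\otimes}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[2]{\langle#1,\,#2\rangle}
\newcommand{\veps}{\varepsilon}

\title{\sc An elementary proof that $\Bdd(L_1)$\\ is not approximately amenable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi proved that no closed subalgebra of $\Bdd(L_1)$ containing the
representable operators is amenable, or even approximately amenable. His
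proof rests on the Lewis--Stegall theorem and on the one-sided approximate
identities of an operator ideal.

We give a direct proof which needs no Banach space theory beyond the duality
between $L_1$ and $L_\infty$. It shows that the subalgebra need only contain
one explicit operator. A variation of the argument applies to $\Bdd(\ell_p)$
and $\Bdd(L_p)$ for $1\le p<\infty$, $p\ne2$.

\bigskip\noindent
Keywords: amenable Banach algebras, approximate diagonals, operators on $L_1$,
Rademacher functions.

\bigskip\noindent
MSC 2020: 47L10 (primary); 46H20, 46E30 (secondary)
\end{abstract}

\section{Introduction}

We work with complex scalars, and subalgebras are not required to be unital.

When B.~E.~Johnson introduced amenability for Banach algebras \cite{BEJ}, he
asked whether $\Bdd(E)$ can be amenable for an infinite-dimensional Banach
space~$E$. The space of S.~A.~Argyros and R.~Haydon \cite{AH} shows that it
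can, but the classical spaces behave differently. C.~J.~Read \cite{Read}
proved that $\Bdd(\ell_1)$ is not amenable using random hypergraphs, which
G.~Pisier \cite{Pisier} replaced by expanders and N.~Ozawa \cite{Ozawa} by
Kazhdan's property~(T). Building on \cite{Ozawa} and on joint work with
M.~Daws \cite{DR}, V.~Runde \cite{Runde} settled the cases of $\ell_p$ and
$L_p$ for $1<p<\infty$, and the case of $L_1$ is covered by the thesis of
E.~Aldabbas \cite{Aldabbas}.

Y.~Choi \cite{Choi} then found a much shorter argument for $L_1$, with a
stronger conclusion:
\begin{quote}
a closed subalgebra of $\Bdd(L_1)$ that contains the set $\fR$ of
representable operators is never approximately amenable.
\end{quote}
His proof has four ingredients:
\begin{itemize}
\item[--] $\fR$ is a two-sided ideal, by the Lewis--Stegall factorization
theorem;
\item[--] $\fR$ has a bounded right approximate identity, a result attributed
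there to W.~B.~Johnson, N.~C.~Phillips and G.~Schechtman (see
\cite[Theorem~3.1]{JS});
\item[--] $\fR$ has no left approximate identity, by the Schur property and
weak compactness, or by Pitt's theorem;
\item[--] an approximately amenable algebra has no closed ideal of this kind.
\end{itemize}
The closing remark of \cite[\S3]{Choi} observes that one can avoid mentioning
$\fR$, but that the representability of all operators $L_1\to\ell_1$ still
appears to be needed. We know of no later simplification. The preprint of
Daws and M.~Neufang \cite{DN} proposes an approach to many spaces through
Arens products and topological centres, but that method requires the
approximate diagonal to be bounded, so it does not address the statement above.

Here we prove Choi's theorem without any of the four ingredients, and without
any theorem on representability or compactness. We keep two things from his
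paper: the explicit operator in \cite[\S3]{Choi}, and the standard device of
inserting an operator between the two legs of a tensor, as in
\cite[Appendix~A]{Choi}. The change lies in what is inserted. In place of a
member of an approximate identity for $\fR$ we use multiplication by an
indicator function, which does not have to lie in any ideal, or even in the
algebra.

The whole proof consists of Lemmas~\ref{l:insert} and~\ref{l:thin}, which take
a few lines each, and the two estimates in Theorem~\ref{t:main}.
Section~\ref{s:variations} is not needed for it. There we adapt the method to
other spaces, including $\ell_1$, for which an alternative proof was asked
for in \cite[\S4]{Choi}.

\section{Definitions and preliminaries}

\subsection{Notation}

We write $L_p$ for $L_p[0,1]$ and $\Bdd(E)$ for the algebra of bounded
operators on~$E$. The pairing of $E$ with $E^*$ is bilinear, and $a^*$ is the
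Banach space adjoint of $a\in\Bdd(E)$. In particular $L_1^*=L_\infty$, with
$\pair fg=\int fg$. Inequalities between functions are understood to hold
almost everywhere.

For a Banach algebra $A$, the projective tensor product $A\ptp A$ carries the
actions $c\cdot(a\otimes b)=ca\otimes b$ and $(a\otimes b)\cdot c=a\otimes bc$,
and the product map $\pi(a\otimes b)=ab$. The algebra obtained by adjoining a
new identity to $A$ is $A^\#=A\oplus_1\mathbb C$.

\subsection{Approximate diagonals}\label{ss:diag}

\begin{dfn}
For $c\in A$ and $\Delta\in A\ptp A$, put
\[
D_c(\Delta)=\norm{c-c\pi(\Delta)}+\norm{c\cdot\Delta-\Delta\cdot c}.
\]
A net $(\Delta_\alpha)$ is an \emph{approximate diagonal} if
$D_c(\Delta_\alpha)\to0$ for every $c\in A$. We call $A$ \emph{amenable} if it
has a bounded approximate diagonal, and \emph{approximately amenable} if $A^\#$
has an approximate diagonal, bounded or not.
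\end{dfn}

These are the definitions used in \cite{Choi}. The second is equivalent to the
original one of \cite{GL}, by \cite[Theorem~2.1]{GLZ}.

Let $A$ be a closed subalgebra of $\Bdd(E)$ and let $T\in A$. If $A$ or $A^\#$
has an approximate diagonal, apply the contractive homomorphism
$(a,\lambda)\mapsto a+\lambda I$ to both of its legs. This gives tensors
$\Delta\in\Bdd(E)\ptp\Bdd(E)$ with $D_T(\Delta)$ arbitrarily small, and by
density we may take them in the algebraic tensor product. Thus, to show that
$A$ is neither amenable nor approximately amenable, \emph{it suffices to prove
that $D_T\ge1$ on $\Bdd(E)\otimes\Bdd(E)$}.

\subsection{Two elementary lemmas}

\begin{lem}\label{l:insert}
Let $T,M\in\Bdd(E)$ with $\norm M\le1$, and let $x\in E$ and $y\in E^*$ be unit
vectors with $\pair{Tx}y=1$. For every
$\Delta=\sum_{i=1}^m a_i\otimes b_i\in\Bdd(E)\otimes\Bdd(E)$,
\begin{equation}\label{eq:insert}
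1\le D_T(\Delta)
+\sum_{i=1}^m\bigl|\pair{(I-M)b_ix}{a_i^*T^*y}\bigr|
+\sum_{i=1}^m\bigl|\pair{Mb_iTx}{a_i^*y}\bigr| .
\end{equation}
\end{lem}

\begin{proof}
Put $v=\sum_i a_iMb_i$. The map $a\otimes b\mapsto aMb$ is contractive for the
projective norm, so $\norm{Tv-vT}\le\norm{T\cdot\Delta-\Delta\cdot T}$. Now
apply both sides of
\[
T=\bigl(T-T\pi(\Delta)\bigr)+(Tv-vT)+T\bigl(\pi(\Delta)-v\bigr)+vT
\]
to $x$, and pair with $y$.
\end{proof}

Call a sequence $(g_n)$ in $L_\infty$ \emph{thin} if $\sum_n|g_n|\in L_\infty$.
Integrating over $[0,1]$ shows that a thin sequence satisfies
$\norm{g_n}_1\to0$. The next fact is classical: thin sequences are just the
weakly unconditionally Cauchy series in~$L_\infty$.

\begin{lem}\label{l:thin}
If $(g_n)$ is thin and $a\in\Bdd(L_1)$, then $(a^*g_n)$ is thin.
\end{lem}

\begin{proof}
Suppose that $\sum_n|g_n|\le C$. For scalars $\lambda_1,\dots,\lambda_N$ in the
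unit disc,
\[
\Bigl|\sum_{n\le N}\lambda_n\,a^*g_n\Bigr|
\le\norm a\,\Bigl\|\sum_{n\le N}\lambda_ng_n\Bigr\|_\infty\le C\norm a .
\]
If the $\lambda_n$ are restricted to a countable dense subset of the disc, one
exceptional null set serves for all choices. Taking the supremum gives
$\sum_n|a^*g_n|\le C\norm a$.
\end{proof}

\section{The key operator on $L_1$}

For $n\ge1$ let $\chi_n$ be the indicator function of $(2^{-n},2^{1-n}]$, and
let $e_n=2^n\chi_n$, a unit vector in~$L_1$. Let $(r_n)$ be the Rademacher
functions; we use only that they are orthonormal and take the values $\pm1$.
Define a contraction $T\in\Bdd(L_1)$ by
\[
Tf=\sum_{n=1}^\infty\pair f{\chi_n}\,r_n ,
\qquad\text{so that}\qquad
Te_n=r_n\quad\text{and}\quad T^*r_n=\chi_n .
\]

\begin{thm}\label{t:main}
$D_T(\Delta)\ge1$ for every $\Delta\in\Bdd(L_1)\otimes\Bdd(L_1)$.
\end{thm}

\begin{proof}
Write $\Delta=\sum_{i=1}^m a_i\otimes b_i$, fix $\veps>0$, and put
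\[
g_n=\sum_{i=1}^m|a_i^*\chi_n|,\qquad S_n=\{g_n>\veps\}.
\]
Since $(\chi_n)$ is thin, so is $(g_n)$, by Lemma~\ref{l:thin}. We apply
Lemma~\ref{l:insert} with $x=e_n$, $y=r_n$, and $M$ the operator of
multiplication by~$1_{S_n}$.

Off $S_n$ we have $|a_i^*\chi_n|\le\veps$. Hence the terms of the first sum in
\eqref{eq:insert} satisfy
\[
\Bigl|\int_{[0,1]\setminus S_n}(b_ie_n)(a_i^*\chi_n)\Bigr|\le\veps\norm{b_i}.
\]
Next, $|1_{S_n}a_i^*r_n|\le\veps^{-1}\norm{a_i}\,g_n$, so the sequence
$(1_{S_n}a_i^*r_n)_n$ is thin. By Lemma~\ref{l:thin} its image under $b_i^*$ is
also thin. Hence the terms of the second sum satisfy
\[
\bigl|\pair{1_{S_n}b_ir_n}{a_i^*r_n}\bigr|
=\bigl|\pair{r_n}{b_i^*(1_{S_n}a_i^*r_n)}\bigr|
\le\norm{b_i^*(1_{S_n}a_i^*r_n)}_1\longrightarrow0
\qquad(n\to\infty).
\]
Therefore $1\le D_T(\Delta)+\veps\sum_i\norm{b_i}$, and $\veps$ was arbitrary.
\end{proof}

By definition, $\fR$ consists of the operators
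$f\mapsto\int_0^1f(s)h(s)\,ds$ where $h:[0,1]\to L_1$ is bounded and strongly
measurable. Our operator has this form, with $h(s)=r_n$ for
$s\in(2^{-n},2^{1-n}]$. In view of \S\ref{ss:diag}, we have proved Choi's
theorem under a weaker hypothesis.

\begin{cor}\label{c:main}
No closed subalgebra of $\Bdd(L_1)$ that contains $T$ is amenable or
approximately amenable. In particular, this holds for $\Bdd(L_1)$ itself and
for every closed subalgebra containing~$\fR$.
\end{cor}

\begin{rem}
The corollary also covers the closed algebra generated by $T$ alone. Since $T$
factors through $\ell_2$, it covers every closed subalgebra that contains the
weakly compact operators.
\end{rem}

\begin{rem}
Cutting along level sets, so as to separate disjointly supported sequences from
sequences of Rademacher type, is an old idea in the geometry of $L_p$; see
M.~I.~Kadec and A.~Pe{\l}czy\'nski \cite{KP}. It is effective here because
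both $T$ and $T^*$ turn one type of sequence into the other.
\end{rem}

\section{Variations for $\ell_p$ and $L_p$}\label{s:variations}

To treat other spaces we replace the Rademacher functions by the columns of
Hadamard matrices. The role of Lemma~\ref{l:thin} passes to an inequality of
J.~Marcinkiewicz and A.~Zygmund \cite{MZ}: if $1\le s\le\infty$ and $a$ is an
operator on $\ell_s$ or $L_s$, then
\begin{equation}\label{eq:MZ}
\Bigl\|\Bigl(\sum_{n=1}^N|af_n|^2\Bigr)^{1/2}\Bigr\|_s
\le\norm a\,\Bigl\|\Bigl(\sum_{n=1}^N|f_n|^2\Bigr)^{1/2}\Bigr\|_s
\end{equation}
for all $f_1,\dots,f_N$. Its proof is recalled in the appendix.

\begin{prop}\label{p:lp}
Let $1\le p<2$ and let $E$ be $\ell_p$ or $L_p$. There is a contraction
$U\in\Bdd(E)$ such that $D_U(\Delta)\ge1$ for every
$\Delta\in\Bdd(E)\otimes\Bdd(E)$.
\end{prop}

\begin{proof}
Let $q\in(2,\infty]$ be conjugate to $p$. For $N=2,4,8,\dots$ let
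$H_N=(h^N_{kn})$ be an $N\times N$ matrix with entries $\pm1$ and orthogonal
columns. Choose pairwise disjoint sets of finite positive measure, one for each
pair $(N,n)$ with $1\le n\le N$. Let $x^N_n$ and $z^N_n$ be their indicator
functions, normalized in $E$ and in $E^*$ respectively, and put
\[
Uf=\sum_N N^{-1/p}\sum_{k,n=1}^N h^N_{kn}\pair f{z^N_n}\,x^N_k .
\]
This is a contraction, because $\sum_{N,n}|\pair f{z^N_n}|^p\le\norm f_p^p$ and
\[
N^{-1/p}\norm{H_N\xi}_p\le N^{-1/2}\norm{H_N\xi}_2=\norm\xi_2\le\norm\xi_p
\qquad(\xi\in\mathbb C^N).
\]

Fix $N$ and drop the superscripts. The unit vectors
$y_n=N^{-1/q}\sum_kh_{kn}z_k\in E^*$ satisfy $U^*y_n=z_n$, so
$\pair{Ux_n}{y_n}=1$. The functions $|Ux_n|$ are all equal to the same unit
vector, whereas the $z_n$ are disjointly supported. Hence
\begin{equation}\label{eq:squares}
\Bigl\|\Bigl(\sum_{n}|Ux_n|^2\Bigr)^{1/2}\Bigr\|_p=N^{1/2},
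\qquad
\Bigl\|\Bigl(\sum_{n}|z_n|^2\Bigr)^{1/2}\Bigr\|_q=N^{1/q}.
\end{equation}

Let $\Delta=\sum_{i=1}^m a_i\otimes b_i$, with the factors scaled so that
$\sum_i\norm{b_i}\le1$. Put
\[
C=\sum_i\norm{a_i},\qquad u_n=\sum_i|b_iUx_n|,\qquad g_n=\sum_i|a_i^*z_n| .
\]
For each pair $i,j$, the Cauchy--Schwarz and H\"older inequalities, followed by
\eqref{eq:MZ} and \eqref{eq:squares}, give
\[
\sum_{n=1}^N\int|b_iUx_n|\,|a_j^*z_n|\le\norm{b_i}\,\norm{a_j}\,N^{1/2+1/q}.
\]
Summing over $i$ and $j$, we find an $n$ with $\int u_ng_n\le CN^{1/q-1/2}$.

Given $\veps>0$, let $S=\{g_n>\veps u_n^{p-1}\}$, where $u_n^{p-1}$ means $1$
if $p=1$. Since $\norm{u_n}_p\le1$,
\[
\norm{(1-1_S)g_n}_q\le\veps
\qquad\text{and}\qquad
\norm{1_Su_n}_p^p\le\veps^{-1}\int u_ng_n .
\]
Lemma~\ref{l:insert}, applied to $U$, $x_n$, $y_n$ and multiplication by $1_S$,
now yields
\[
1\le D_U(\Delta)+\veps+C\bigl(\veps^{-1}CN^{1/q-1/2}\bigr)^{1/p}.
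\]
As $q>2$, we finish by letting $N\to\infty$ and then $\veps\to0$.
\end{proof}

\begin{cor}\label{c:lp}
If $1\le p<\infty$ and $p\ne2$, then $\Bdd(\ell_p)$ and $\Bdd(L_p)$ are neither
amenable nor approximately amenable.
\end{cor}

\begin{proof}
Let $E$ be $\ell_p$ or $L_p$. As in \S\ref{ss:diag}, either property would give
an approximate diagonal $(\Delta_\alpha)$ for $\Bdd(E)$. For $p<2$ this
contradicts Proposition~\ref{p:lp}. For $p>2$, every operator on $E^*$ is an
adjoint and $\pi(\Delta_\alpha)\to I$. So the map
$a\otimes b\mapsto b^*\otimes a^*$ takes $(\Delta_\alpha)$ to an approximate
diagonal for $\Bdd(E^*)$, and we are in the previous case.
\end{proof}

The non-amenability statements in Corollary~\ref{c:lp} are the known results
cited in the introduction. For $\ell_1$ the approximate version is also known,
since Ozawa points out that his proof uses no bound on the
diagonal~\cite{Ozawa}. His proof covers $p=2$ as well. Ours does not, because
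the factor $N^{1/q-1/2}$ is then equal to~$1$.

\appendix

\section{A proof of the inequality \eqref{eq:MZ}}

The following argument is standard. For $s<\infty$, let
$\gamma_1,\dots,\gamma_N$ be independent standard complex Gaussian variables.
For scalars $\xi_n$ we have
$\mathbb E|\sum_n\gamma_n\xi_n|^s
=\mathbb E|\gamma_1|^s\,(\sum_n|\xi_n|^2)^{s/2}$.
Thus \eqref{eq:MZ} follows from Fubini's theorem on taking expectations in
\[
\Bigl\|\sum_n\gamma_n\,af_n\Bigr\|_s^s
\le\norm a^s\,\Bigl\|\sum_n\gamma_nf_n\Bigr\|_s^s .
\]
For $s=\infty$, repeat the proof of Lemma~\ref{l:thin} with
$(\lambda_1,\dots,\lambda_N)$ running through a countable dense subset of the
Euclidean unit ball of~$\mathbb C^N$. \hfill$\Box$

\end{document}
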